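\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Computable categoricity of compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many effectively compact presentations a compact Polish space can have, up to computable homeomorphism. If there are only finitely many, then all small nondegenerate continua through a typical point are pseudo-arcs. This determines the effectively categorical spaces among locally connected spaces, path-connected spaces and compact groups. We characterise relative effective categoricity, and we prove that the pseudo-arc is the only nondegenerate homogeneous continuum with this property. We construct effectively categorical continua of every finite topological dimension, an effectively categorical space that is not relatively so, and, for each $n\geq 1$, a space with exactly $n$ presentations. Thus commutative $C^*$-algebras realise every finite computable dimension. Finally, we answer a question of Ng: without effective compactness, only finite Polish spaces are computably categorical up to homeomorphism.
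\end{abstract}

\keywords{Computable categoricity, computable dimension, effectively compact space, pseudo-arc}
\subjclass{03D78, 03C57, 54F15}

\maketitle
\tableofcontents

\section{Introduction}

Once an object is known to have a computable presentation, the next question is whether the presentation is unique. For countable structures there is a mature theory. Computable categoricity has an algebraic description in many standard classes. Its relative version has a syntactic description \cite{AKMS,Chi}. The two versions differ \cite{Gon77}, and a structure can have any finite number of presentations \cite{Gon80}. This paper establishes counterparts of all these facts for compact Polish spaces under homeomorphism.

The relevant notion is due to Bazhenov, Harrison-Trainor and Melnikov \cite{BHM}. Let $X$ be a space with an effectively compact presentation. Its \emph{computable dimension} is the number of such presentations up to computable homeomorphism, and $X$ is \emph{effectively categorical} if this number is $1$. It is shown in \cite{BHM} that a Stone space is effectively categorical exactly when its isolated points are finite in number. That paper poses two problems: to characterise categoricity topologically in natural classes of compact spaces, and to define relative categoricity and characterise it syntactically.

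Little has been known outside dimension zero. Using computable Gelfand duality \cite{Gelfand}, McNicholl \cite{McN} proved that $X$ and the $C^*$-algebra $C(X;\mathbb{C})$ have the same computable dimension. He deduced from a theorem of Fox \cite{Fox} that $[0,1]$ is not effectively categorical. A uniform version of categoricity is studied in \cite{FNPPV}. As far as we know, no effectively categorical space of positive dimension has been exhibited.

\medskip

Our first result explains why no example turns up among familiar spaces. Recall that a continuum is a compact connected metrizable space, and that it is nondegenerate if it has more than one point.

\begin{theorem}\label{thm:obstruction}
Let $X$ be an effectively compact space of finite computable dimension. Then for comeagre many $x\in X$, every sufficiently small nondegenerate subcontinuum of $X$ containing $x$ is a pseudo-arc.
\end{theorem}

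In particular, the union of all arcs in such a space is meagre. This solves the first problem in several large classes. Part (a) below covers all compact manifolds and polyhedra.

\begin{corollary}\label{cor:classes}
Let $X$ be an effectively compact space.
\begin{itemize}
\item[(a)] If $X$ is locally connected, then it is effectively categorical if and only if it is finite.
\item[(b)] If $X$ is path-connected, then it is effectively categorical if and only if it is a point.
\item[(c)] If $X$ is homeomorphic to a compact group, then it is effectively categorical if and only if it is finite or a Cantor space.
\end{itemize}
All other spaces in these classes have infinite computable dimension.
\end{corollary}

\medskip

We turn to the second problem. Call an effectively compact space $X$ \emph{relatively effectively categorical} if, for every oracle $D$, every $D$-effectively compact presentation of $X$ is $D$-computably homeomorphic to $X$. We may view $X$ as a subset of the Hilbert cube $Q$. Write $d_X$ for the uniform distance on $X$, and $d_H$ for the Hausdorff distance.

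\begin{theorem}\label{thm:relative}
For an effectively compact space $X\subseteq Q$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is relatively effectively categorical.
\item[(b)] There are $\delta>0$ and a computable function $\eta\colon\mathbb{Q}^+\to\mathbb{Q}^+$ with the following property. If $k\colon X\to Q$ is continuous, $d_X(k,\id)<\delta$ and $d_H(k(X),X)<\eta(\eps)$, then $d_X(k,h)<\eps$ for some homeomorphism $h$ of $X$ onto itself.
\end{itemize}
\end{theorem}

Condition (b) plays the role of a c.e.\ Scott family. Indeed, $k$ is a sequence of elements of $C(X;\mathbb{C})$, and its joint spectrum $k(X)$ carries the same information as its quantifier-free type. So (b) says that, near the generating sequence of coordinate functions, the automorphism orbit of this sequence is effectively defined by quantifier-free conditions. In one classical class the criterion singles out one space.

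\begin{theorem}\label{thm:homogeneous}
A nondegenerate homogeneous continuum has a relatively effectively categorical presentation if and only if it is the pseudo-arc.
\end{theorem}

\medskip

In spite of Theorem~\ref{thm:obstruction}, there are many categorical spaces, and the exceptional behaviour known for countable structures also occurs.

\begin{theorem}\label{thm:alldim}
For every $d\geq1$ there is a relatively effectively categorical continuum of covering dimension $d$.
\end{theorem}

\begin{theorem}\label{thm:finite}
\begin{itemize}
\item[(a)] For every $n\geq1$ there is a one-dimensional compact Polish space with exactly $n$ effectively compact presentations up to computable homeomorphism.
\item[(b)] There is an effectively categorical space that is not relatively effectively categorical.
\end{itemize}
\end{theorem}

By McNicholl's theorem, we obtain:

\begin{corollary}
For every $n\geq1$ there is a commutative unital $C^*$-algebra of computable dimension $n$.
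\end{corollary}

The closest earlier result is due to Bazhenov, Kalimullin and Schwidefsky \cite{BKS}. They realise every finite number of copies by $T_0$-spaces with a distinguished base, under effective spectral homeomorphisms. In Theorem~\ref{thm:finite} there is no distinguished base. The difficulty is that, by Theorem~\ref{thm:obstruction}, a coding device such as an open arc or a sphere component already makes the computable dimension infinite. We instead code the families of c.e.\ sets of Goncharov and Selivanov into pseudo-solenoids.

\medskip

One can also compare all computable Polish presentations of a space, effectively compact or not. Here a computable homeomorphism is, as usual, computable in both directions. Ng \cite[Problem~27]{Problems} asked whether an infinite space can be categorical in this sense. Our last result does not assume compactness.

\begin{theorem}\label{thm:ng}
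Every infinite computable Polish space has two computable Polish presentations that are not computably homeomorphic.
\end{theorem}

We do not obtain a topological description of effective categoricity for all compact spaces. In particular, we leave open whether an effectively categorical space can contain an arc, and whether Theorem~\ref{thm:homogeneous} holds without the word ``relatively''.

\section{Preliminaries}

\subsection{Copies in the Hilbert cube}
Spaces are nonempty and maps are continuous. We give $Q=[0,1]^\omega$ the metric $d(x,y)=\sup_i2^{-i}|x_i-y_i|$. Its balls $B(x,r)$ are convex, so connected open subsets of $Q$ are path-connected. The open $\eps$-neighbourhood of $K$ is $N_\eps(K)$. For compact metrizable $X$, the embeddings form a dense $G_\delta$ subset of $C(X,Q)$.

We use standard facts on effective compactness; see \cite{DM}. The space $\mc K(Q)$ of nonempty compact subsets of $Q$ is effectively compact under $d_H$. Up to computable homeomorphism, the effectively compact spaces are the computable points of $\mc K(Q)$. We call such a point a \emph{copy} of any space homeomorphic to it, and we define \emph{$D$-copies} by relativisation. A computable bijection between effectively compact spaces has a computable inverse.

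Fix computable dense sequences in $C(Q,Q)$, $C(Q,[0,1])$ and $C([0,1],Q)$, and call their members \emph{rational maps}. By Tietze's theorem, rational maps are dense in $C(X,Q)$ for every compact $X\subseteq Q$. If $X$ is a copy, then the computable maps $X\to Q$ are the effective uniform limits of rational maps, and $f(X)\in\mc K(Q)$ is computable from $f$.

Effectively open conditions are preserved by universal quantification over effectively closed subsets of effectively compact spaces. For example,
\[
(\forall x,x'\in X)\ \big[\,d(x,x')\geq a\ \Rightarrow\ d(f(x),f(x'))>b\,\big]
\]
is effectively open in $f,a,b$. If an effectively open condition has a solution, we can search for a rational one.

\subsection{Continua}
See \cite{Nad} for background. A continuum $K\subseteq Q$ is \emph{chainable} if for each $\eps>0$ there are maps $\pi\colon Q\to[0,1]$ and $\alpha\colon[0,1]\to Q$ with $d_K(\alpha\pi,\id)<\eps$. For nondegenerate $K$ we can arrange $\pi(K)=[0,1]$. A continuum is \emph{hereditarily indecomposable} if any two of its subcontinua that meet are nested. The \emph{pseudo-arc} is the unique nondegenerate continuum with both properties \cite{Bing51}. Let $\mc P$ be the class of pseudo-arcs and singletons. It is closed under taking subcontinua. We use the boundary bumping theorem and the following results.

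\begin{itemize}
\item[(F1)] (Bing \cite{Bing48,Bing51}.) The pseudo-arc is homogeneous. Every continuum in $Q$ is a Hausdorff limit of pseudo-arcs.
\item[(F2)] (Irwin and Solecki \cite{IS}.) If $f,g$ map the pseudo-arc $P$ onto $[0,1]$ and $\eps>0$, then $d_P(fh,g)<\eps$ for some homeomorphism $h$ of $P$.
\item[(F3)] (Effros \cite{Eff}.) If $x_n\to x$ in a homogeneous continuum, then there are homeomorphisms $h_n$ with $h_n(x_n)=x$ that converge uniformly to the identity.
\item[(F4)] (Lewis \cite{Lew}.) A nondegenerate homogeneous continuum whose proper subcontinua all belong to $\mc P$ is a pseudo-arc.
\end{itemize}

\begin{lemma}\label{lem:G}
There are uniformly effectively open sets $\mc G_m\subseteq\mc K(Q)$ such that a continuum belongs to $\mc P$ if and only if it belongs to every $\mc G_m$. For each $m$, every $P\subseteq Q$ in $\mc P$ has arbitrarily small connected open neighbourhoods $O$ such that all continua contained in $O$ belong to $\mc G_m$.
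\end{lemma}

\begin{proof}
Put $K\in\mc G_m$ if two conditions hold. First, $d_K(\alpha\pi,\id)<2^{-m}$ for some rational $\alpha,\pi$. Second, whenever two subcontinua of $K$ meet, one lies in the $2^{-m}$-neighbourhood of the other. Both conditions are effectively open, and the first assertion follows. If the second assertion failed, a sequence of continua outside $\mc G_m$ would converge to a subcontinuum of $P$. But that subcontinuum belongs to the open set $\mc G_m$.
\end{proof}

\section{A topological obstruction. Proof of Theorem~\ref{thm:obstruction}}

Let $R(X)$ be the set of points of $X$ that lie in arbitrarily small continua not belonging to $\mc P$. This set is preserved by homeomorphisms. We show that if $R(X)$ is nonmeagre, then no finite list of copies of $X$ is complete.

\medskip
\noindent\emph{Proof idea.} We build a new copy $Y$ as a limit of images of $X$. A small piece of $X$ can be pulled into a thin finger that follows a pseudo-arc, with almost no change to the image. We keep adding fingers while a potential homeomorphism onto $Y$ looks correct. If this went on forever, $R(Y)$ would be meagre in a place where the homeomorphism requires it to be comeagre.

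\subsection{Adding a finger}
Let $Y\in\mc K(Q)$. Call $y\in Y$ \emph{$(r,m)$-good} if every continuum $K$ with $y\in K\subseteq Y$ and $\diam K\leq r$ belongs to $\mc G_m$. The displayed requirement on $K$ is an effectively open condition on $(Y,y)$. Hence the good points form an open subset of $Y$, and having a good point in a given basic ball is an effectively open condition on $Y$. A point lies outside $R(Y)$ exactly when, for some $r$, it is $(r,m)$-good for all $m$. In particular, $R(Y)$ is Borel.

\begin{lemma}\label{lem:finger}
Let $X$ be compact, $f\colon X\to Q$, $y\in f(X)$, $m\in\omega$ and $0<\eta<r$. There is an embedding $g\colon X\to Q$ such that:
\begin{itemize}
\item[(a)] $d_H(g(X),f(X))<\eta$;
\item[(b)] $g(X)$ has an $(r,m)$-good point in $B(y,\eta)$;
\item[(c)] for each $x'\in X$, either $d(f(x'),g(x'))<\eta$, or both $f(x')$ and $g(x')$ lie in $B(y,3r)$.
\end{itemize}
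\end{lemma}

\begin{proof}
Let $y=f(x)$, let $C$ be the component of $x$ in $X$, and put $\lambda=\eta/8$.

\emph{Case 1: $f(C)\subseteq B(y,2r)$.} Choose $P\in\mc P$ with $d_H(P,f(C))<\lambda$, and a neighbourhood $O\subseteq N_\lambda(f(C))$ of $P$ as in Lemma~\ref{lem:G}. Take a path $\gamma$ in $O$ with $d_H(\gamma[0,1],f(C))<\lambda$. If $C=\{x\}$, take $P=\{y\}$ and let $\gamma$ be constant. Choose a clopen $W\supseteq C$ with $f(W)\subseteq N_\lambda(f(C))$, and a map $t\colon W\to[0,1]$ that is onto unless $C=\{x\}$.

Put $f'=\gamma t$ on $W$ and $f'=f$ elsewhere. Let $g$ be an embedding within $\lambda$ of $f'$ with $g(W)\subseteq O$. Then (a) and (c) hold. Any continuum in $g(X)$ that meets $g(W)$ is contained in it. So all points of $g(W)$ are good, and one of them is within $2\lambda$ of $y$.

\emph{Case 2: otherwise.} By boundary bumping, there is a continuum $L\subseteq f(C)$ containing $y$ with $\max_{z\in L}d(y,z)=2r$. Choose $P\in\mc P$ with $d_H(P,L)<\lambda$, and a neighbourhood $O\subseteq N_\lambda(L)$ of $P$ as in Lemma~\ref{lem:G}. There is a path $\gamma$ in $N_\lambda(L)$ with
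\[
\gamma(0)=y,\qquad \gamma[\tfrac12,1]\subseteq O,\qquad d(\gamma(\tfrac12),y)>2r-\lambda,\qquad d(\gamma(1),y)<\lambda.
\]
Take $t\colon X\to[-1,1]$ with $t(x)=1$ and $t=-1$ outside $f^{-1}B(y,\lambda)$. Note that $t(C)=[-1,1]$. Put $f'=\gamma t$ where $t\geq0$, and $f'=(1+t)y-tf$ where $t\leq0$.

Let $g$ be an embedding within $\lambda$ of $f'$ that maps $\{t\geq\frac12\}$ into $O$. Again (a) and (c) hold, and $d(g(x),y)<2\lambda$. Let $K\subseteq X$ be a continuum containing $x$. If $t$ takes the value $\frac12$ on $K$, then $\diam g(K)>2r-4\lambda>r$. Otherwise $g(K)\subseteq O$. Thus $g(x)$ is good.
\end{proof}

\subsection{The new copy}
Let $X=X_0,\dots,X_k$ be copies of a space for which $R(X)$ is nonmeagre. For each $j$, fix a computable point $x_j\in X_j$ such that $R(X_j)$ is comeagre in a neighbourhood of $x_j$.

We define rational maps $f_s$ and positive rationals $\eta_s$ so that
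\begin{gather}
d_H(f_{s+1}(X),f_s(X))+\eta_{s+1}<\eta_s,\qquad \eta_{s+1}\leq\eta_s/2,\label{eq:haus}\\
(\forall x,x'\in X)\ \big[\,d(x,x')\geq2^{-s}\Rightarrow d(f_s(x),f_s(x'))>50\eta_s\,\big].\label{eq:inj}
\end{gather}
Then $Y=\lim_sf_s(X)$ is a computable point of $\mc K(Q)$, and $d_H(Y,f_s(X))<\eta_s$. This does not depend on convergence of the maps $f_s$.

A \emph{candidate} $e$ is a code for a number $j\leq k$ and a partial computable sequence $\Phi$ of rational maps. It is \emph{correct} if $\Phi$ is total, $d_{X_j}(\Phi(n),\Phi(n+1))\leq2^{-n-1}$ for all $n$, and the limit $h_e$ is a homeomorphism of $X_j$ onto $Y$. This is $\Pi^0_2$ in $e$ and an index for $Y$. The construction will be total whatever index is supplied to it. By the recursion theorem, we may therefore use a computable system of \emph{signals} in which $e$ receives infinitely many signals if and only if it is correct.

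A candidate may be given a \emph{radius} $r$. It then waits until $\Phi(n)$ converges for some $n$ with $2^{-n}<r/2$, and chooses a rational \emph{centre} $c$ within $r/2$ of $\Phi(n)(x_j)$. Its \emph{tasks}, listed in order type $\omega$, are the triples $(a,\lambda,m)$ with $a\in B(c,r)$ and $\lambda\in(0,r)$ rational and $m\in\omega$. The candidate \emph{requires attention} if it has no radius, or if it has a centre and has received a signal since it last received attention.

\medskip
\noindent\emph{Construction.} Start with any $f_0,\eta_0$ satisfying \eqref{eq:inj}. At stage $s+1$, attend to the least $e$ that requires attention. Cancel the radii, centres and tasks of all larger candidates. Search for $f_{s+1},\eta_{s+1}$ satisfying \eqref{eq:haus}, \eqref{eq:inj} and the following demands.

If $e$ has no radius, give it radius $\eta_s$ and demand $d_X(f_{s+1},f_s)<\eta_s$. Otherwise take its next task $(a,\lambda,m)$, and effectively select one of the following alternatives that holds.
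\begin{itemize}
\item[(i)] $d(a,f_s(X))>\lambda/2$. Demand that $d_X(f_{s+1},f_s)<\eta_s$, and that every compact set within $\eta_{s+1}$ of $f_{s+1}(X)$ has distance greater than $\lambda/2$ from $a$.
\item[(ii)] $d(a,f_s(X))<\lambda$. Demand that every compact set within $\eta_{s+1}$ of $f_{s+1}(X)$ has an $(r,m)$-good point in $B(a,\lambda)$. Demand also that, for each $x\in X$, either $d(f_s(x),f_{s+1}(x))<\eta_s$ or both points lie in $B(c,5r)$.
\end{itemize}
Here ``within'' refers to closed $d_H$-balls, so all the demands are effectively open. They are met by an embedding together with a small enough $\eta_{s+1}$. In case (ii) this follows from Lemma~\ref{lem:finger}, and in the other cases any embedding close enough to $f_s$ will do. So the search halts.

\medskip
\noindent\emph{Verification.}

\begin{claim}
Every candidate receives attention finitely often, and none is correct.
\end{claim}

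\begin{proof}
By induction, $e$ has a final radius $r$, and $e$ receives attention infinitely often if and only if it is correct. Suppose that it is correct. Then $h_e(x_j)\in B(c,r)$ for its final centre $c$, and all its tasks are performed.

If $B(a,\lambda/2)$ meets $Y$, then the task $(a,\lambda,m)$ falls under (ii). Hence, for each $m$, the $(r,m)$-good points are open and dense in $Y\cap B(c,r)$. So $R(Y)$ is meagre in a neighbourhood of $h_e(x_j)$ in $Y$. But $R(Y)=h_e(R(X_j))$ is comeagre in such a neighbourhood, a contradiction.
\end{proof}

\begin{claim}
$Y$ is homeomorphic to $X$.
\end{claim}

\begin{proof}
Given $e$, let $s$ be the last stage at which $e$ receives attention. No smaller candidate receives attention later. So each radius used after stage $s$ is assigned after stage $s$, and these radii are distinct terms $\eta_t$ with $t\geq s$.

Follow a point through $f_s(x),f_{s+1}(x),\dots,f_{s'}(x)$. The step from $t$ to $t+1$ is either shorter than $\eta_t$, or stays in a ball $B(c,5r)$ belonging to one of these radii. When estimating the total displacement, we may jump from a visit to such a ball directly to the last visit to it. Each ball then counts at most once, so
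\[
d_X(f_s,f_{s'})\leq\sum_{t\geq s}(\eta_t+10\eta_t)\leq22\eta_s\qquad(s'\geq s).
\]
There are infinitely many such stages $s$. Thus $(f_s)$ converges uniformly on $X$ to a map onto $Y$, and this map is injective by \eqref{eq:inj}.
\end{proof}

So $Y$ is a copy of $X$ that is not computably homeomorphic to any $X_j$. Theorem~\ref{thm:obstruction} follows.\qed

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Every point on an arc belongs to $R(X)$. An infinite locally connected compact space has a nondegenerate open component, which is arcwise connected. In a nondegenerate path-connected space, every point lies on an arc. The same is true of a compact group that is not totally disconnected, since it has a nontrivial one-parameter subgroup \cite{HM}. Theorem~\ref{thm:obstruction} applies in all these cases. The remaining spaces are finite or Cantor spaces, which are effectively categorical \cite{BHM}.
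\end{proof}

\section{Relative categoricity. Proofs of Theorems~\ref{thm:relative} and~\ref{thm:homogeneous}}

\subsection{Proof of Theorem~\ref{thm:relative}}

\subsubsection{Proof of (b)$\Rightarrow$(a)}
We may assume that $\delta$ is rational. Let $Y$ be a $D$-copy of $X$. Fix a homeomorphism $G\colon Y\to X$ and a rational map $v_0$ with $d_Y(v_0,G)<\delta/2$. Call a rational pair $(v,\eps)$ \emph{certified} if
\[
d_Y(v,v_0)+\eps<\delta/2\quad\text{and}\quad d_H(v(Y),X)<\min(\eps,\eta(\eps)).
\]
This condition is $D$-c.e. If $(v,\eps)$ is certified, then (b), applied to $vG^{-1}$, gives a homeomorphism $h\colon Y\to X$ with $d_Y(h,v)<\eps$. In particular, $d_Y(h,v_0)<\delta/2$. Conversely, let $h\colon Y\to X$ be any homeomorphism with $d_Y(h,v_0)<\delta/2$. Then $(v,\eps)$ is certified for each small enough $\eps$ and all $v$ close enough to $h$.

We can therefore successively search for certified pairs $(v_n,\eps_n)$, $n\geq1$, such that $\eps_n<2^{-n}$,
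\[
d_Y(v_{n+1},v_n)+\eps_{n+1}<\eps_n,\quad\text{and}\quad d(y,y')\geq2^{-n}\Rightarrow d(v_n(y),v_n(y'))>2\eps_n\ \text{ on }Y.
\]
The limit of the $v_n$ is $D$-computable and is within $\eps_n$ of $v_n$. Hence it is injective and has image $X$.

\subsubsection{Proof of (a)$\Rightarrow$(b)}
As in \cite{AKMS,Chi}, we consider generic copies. A \emph{name} of $K\in\mc K(Q)$ is a sequence $(F_n)$ of finite sets of rational points with $d_H(F_n,K)<2^{-n}$. A finite sequence $\sigma$ \emph{fits} $K$ if it begins a name of $K$. This is effectively open in $K$.

Let $\Omega$ be the set of pairs $(g,\nu)$, where $g\in C(Q,Q)$ and $\nu$ is a name of $g(X)$. It is a $G_\delta$ subset of $C(Q,Q)\times\omega^\omega$, hence Polish. Its basic open sets are $[U,\sigma]=\{(g,\nu)\in\Omega:g\in U,\ \sigma\subset\nu\}$. The pairs with $g$ injective are comeagre in $\Omega$.

Let $A_e$ be the set of pairs with $g$ injective for which there is a homeomorphism $h\colon X\to g(X)$ such that, for all $n$, the Turing functional $\Phi_e^\nu(n)$ outputs a rational map within $2^{-n}$ of $h$ on $X$. By (a), $\bigcup_eA_e$ is comeagre. So some $A_e$ is dense in a set $[B(g_0,2\rho),\sigma_0]$, where $g_0,\rho$ are rational and $\sigma_0$ fits $g_0(X)$. Choose $\delta$ so that $d(x,x')<\delta$ implies $d(g_0(x),g_0(x'))<\rho$ on $Q$.

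Given $\eps$, search for a rational $g\in B(g_0,\rho)$, a sequence $\sigma\supseteq\sigma_0$ fitting $g(X)$, and an $n$ such that $\Phi_e^\sigma(n)$ converges and
\begin{equation}\label{eq:mod}
(\forall x,x'\in Q)\ \big[\,d(x,x')\geq\eps\Rightarrow d(g(x),g(x'))>4\cdot2^{-n}\,\big].
\end{equation}
The search halts, since we can approximate a member of $A_e\cap[B(g_0,\rho),\sigma_0]$. Compute $\eta(\eps)$ so that $\sigma$ fits $g(K)$ whenever $d_H(K,X)<\eta(\eps)$.

Let $k$ satisfy the hypotheses of (b). Extend it coordinatewise to a map $Q\to Q$ with $d_Q(k,\id)<\delta$. Both $g$ and $gk$ lie in $B(g_0,2\rho)$, and $\sigma$ fits both $g(X)$ and $gk(X)$. By density, there are $(a,\nu),(b,\nu')\in A_e$ such that $\nu,\nu'$ extend $\sigma$, $d_Q(a,g)<2^{-n}$ and $d_Q(b,gk)<2^{-n}$.

The associated homeomorphisms $h_a\colon X\to a(X)$ and $h_b\colon X\to b(X)$ are both within $2^{-n}$ of $\Phi_e^\sigma(n)$. Thus $h=a^{-1}h_ah_b^{-1}b$ is a homeomorphism of $X$ with $d_X(ah,b)\leq2\cdot2^{-n}$. It follows that $d_X(gh,gk)<4\cdot2^{-n}$, and \eqref{eq:mod} gives $d_X(h,k)<\eps$.\qed

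\subsection{Proof of Theorem~\ref{thm:homogeneous}}

\subsubsection{The pseudo-arc is categorical}
The continua in $Q$ form a computable Polish space. By (F1), Lemma~\ref{lem:G} and the effective Baire category theorem, the pseudo-arc has a copy $P$.

Given $\eps$, chainability lets us find $\alpha$ rational and $\pi$ with $d_P(\alpha\pi,\id)<\eps/3$, where $\pi$ is the truncation to $[0,1]$ of a rational polynomial that takes values below $0$ and above $1$ on $P$. Compute $\eta(\eps)$ so that $d_K(\alpha\pi,\id)<\eps/3$ and $\pi(K)=[0,1]$ for every continuum $K$ with $d_H(K,P)<\eta(\eps)$.

If $d_H(k(P),P)<\eta(\eps)$, then $\pi k$ and $\pi$ both map $P$ onto $[0,1]$. By (F2), there is a homeomorphism $h$ with $d_P(\alpha\pi h,\alpha\pi k)<\eps/3$. Then $d_P(h,k)<\eps$. So Theorem~\ref{thm:relative}(b) holds, with any $\delta$.

\subsubsection{There is no other example}
Let $X\subseteq Q$ be a nondegenerate homogeneous continuum that is relatively effectively categorical, and let $\delta$ be as in Theorem~\ref{thm:relative}(b). A subcontinuum $K$ is \emph{terminal} if every subcontinuum of $X$ that meets $K$ contains it or is contained in it. Decompositions of the following kind are classical in the theory of homogeneous continua. We include the argument.

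\begin{lemma}\label{lem:decomp}
There is a partition of $X$ into terminal pseudo-arcs $T_x\ni x$ that is invariant under homeomorphisms of $X$ and is a closed subset of $\mc K(Q)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:obstruction} and homogeneity, $R(X)=\emptyset$. By compactness and (F3), there is $r>0$ such that all subcontinua of diameter at most $r$ belong to $\mc P$.

Let $\mc T$ be the family of terminal subcontinua belonging to $\mc P$. It is closed under subcontinua. It also contains every continuum $K\subseteq X$ with $\diam K<r/2$. Otherwise some continuum $L$ meets $K$ and is not comparable with it. Slightly enlarge a component of $K\cap L$ to a subcontinuum $L'$ of $L$. Then $K$ and $L'$ meet and are not nested, while $\diam(K\cup L')\leq r$. This is impossible.

The members of $\mc T$ containing $x$ form a chain. Let $T_x$ be the closure of their union. It is nondegenerate, and is the limit of a sequence $K_n$ from the chain. Suppose that a continuum $L\subseteq X$ meets $T_x$. By (F3), there are homeomorphisms $h_n\to\id$ such that $h_n(K_n)$ meets $L$. If $h_n(K_n)\subseteq L$ infinitely often, then $T_x\subseteq L$. Otherwise $L\subseteq h_n(K_n)$ for almost all $n$, so $L\subseteq T_x$ and $L\in\mc T$. Hence $T_x$ is terminal, and its proper subcontinua belong to $\mc T$.

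If $y\in T_x$, then the proper subcontinua of $T_x$ containing $y$ have dense union in $T_x$. So $T_x\subseteq T_y$, and then $T_x=T_y$ by symmetry. We have obtained an invariant partition. Its members are therefore homogeneous, and they are pseudo-arcs by (F4). By (F3), the function $x\mapsto T_x$ is continuous, so its range is closed.
\end{proof}

Suppose that $T=T_x\neq X$. We will use Theorem~\ref{thm:relative}(b) to stretch $T$ over a larger continuum. Choose $\alpha,\pi$ so that $\pi(T)=[0,1]$ and $T$ lies in the open set
\[
N=\{z\in Q:d(\alpha\pi(z),z)<\delta/3\}.
\]
By boundary bumping, there is a continuum $L$ with $T\subsetneq L\subseteq N\cap X$. Take any $\lambda\in(0,\delta/2)$ with $N_\lambda(L)\subseteq N$.

By chainability, there are a surjection $\rho\colon T\to[0,\frac12]$ and a path $\gamma\colon[0,\frac12]\to Q$ with $d_T(\gamma\rho,\id)<\lambda$. Extend $\gamma$ to $[0,1]$ so that $d_H(\gamma[0,1],L)<\lambda$ and $\pi\gamma$ is onto. By (F2), there is a surjection $t\colon T\to[0,1]$ with $d_T(\alpha\pi\gamma t,\alpha\pi)<\delta/3$. Then $d_T(\gamma t,\id)<\delta$. Since $T$ is connected and $t$ is onto, $t(y)=\rho(y)$ for some $y\in T$. Thus $d(\gamma t(y),y)<\lambda$.

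Extend $t$ over $X$. Choose open neighbourhoods $G$ of $T$ and $V$ of $y$ in $X$ so that
\[
G\subseteq N_\lambda(T),\qquad d(\gamma t(z),z)<\delta\ \text{ for }z\in G,\qquad \overline V\cup\gamma t(\overline V)\subseteq B(y,\lambda).
\]
Since $T$ is terminal, every component of $X\setminus V$ that meets $T$ is contained in $T$. By compactness, $X\setminus V$ has a relatively clopen subset $W$ with $T\setminus V\subseteq W\subseteq G$.

Put $k=\gamma t$ on $W\cup T$, and $k=\id$ on $X\setminus(V\cup W)$. These two closed sets are disjoint and cover $X\setminus V$. Extend $k$ over $\overline V$ with values in $B(y,\lambda)$, using Tietze's theorem in each coordinate. Then
\[
d_X(k,\id)<\delta,\qquad d_H(k(X),X)\leq2\lambda,\qquad d_H(k(T),L)<\lambda.
\]
Let $\lambda\to0$. Theorem~\ref{thm:relative}(b) gives homeomorphisms $h_n$ of $X$ with $h_n(T)\to L$. By Lemma~\ref{lem:decomp}, $L$ belongs to the partition, which contradicts $T\subsetneq L$. Hence $X=T$ is a pseudo-arc.\qed

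\section{Categorical continua in every dimension. Proof of Theorem~\ref{thm:alldim}}

\subsection{Rich sequences}
We work with two kinds of categories.
\begin{itemize}
\item For a set $S$ of primes, the only object of $\mc S_S$ is the circle $\T=\R/\Z$. Its morphisms are the maps of nonzero degree such that every prime factor of the degree lies in $S$.
\item The objects of $\mc M_d$ are the connected rational polyhedra that are semialgebraically homeomorphic to a closed semialgebraic $d$-dimensional $C^2$ submanifold of a Euclidean space. Its morphisms are the maps of degree $1$ modulo $2$.
\end{itemize}
By Tarski's decision procedure, the objects of $\mc M_d$ can be effectively listed. All are smoothable. By Nash's theorem and semialgebraic triangulation \cite{BCR}, every closed connected smooth $d$-manifold is homeomorphic to one of them.

In each category, morphisms are surjective, and being a morphism is invariant under homotopy. A composite of two maps between objects is a morphism if and only if both maps are. The rational piecewise linear morphisms are dense, and they can be listed (in $\mc S_S$, from an enumeration of $S$).

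The results of this subsection are known for circles. Amalgamation goes back to Rogers \cite{Rog}, and Barto\v{s} and Kubi\'s \cite{BK} identify the resulting Fra\"iss\'e limit as the $S$-adic pseudo-solenoid. We treat both kinds of categories together.

\begin{lemma}\label{lem:amalg}
Given morphisms $a\colon A\to C$ and $b\colon B\to C$ and $\eps>0$, there are morphisms $a'\colon E\to A$ and $b'\colon E\to B$ with $d_E(aa',bb')<\eps$.
\end{lemma}

\begin{proof}
After a small perturbation, $a$ and $b$ are smooth and transverse. Then $F=\{(x,y):a(x)=b(y)\}$ is a closed smooth manifold of the same dimension as $C$. We take $E$ to be a suitable component of $F$, with the two projections.

In $\mc M_d$, let $c$ be a common regular value of $a$ and $b$. It is a regular value of $F\to C$, and it has $|a^{-1}(c)|\cdot|b^{-1}(c)|$ preimages. This number is odd. So some component of $F$ has odd degree over $C$, and both its projections are morphisms.

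In $\mc S_S$, let $m=\deg a$ and $n=\deg b$. The curve $F\subseteq\T^2$ is a regular fibre of the essential map $(x,y)\mapsto a(x)-b(y)$. It is Poincar\'e dual to the class of that map, so it has an essential component. Being a simple closed curve, this component has class $(k,l)$ with $k,l$ coprime. Moreover, $mk=nl$. Hence $k\mid n$ and $l\mid m$, and both projections are morphisms.
\end{proof}

For an inverse sequence of morphisms $\varphi_k\colon M_{k+1}\to M_k$, write $\varphi^n_m\colon M_n\to M_m$ for the composites, and $\pi_m$ for the projections of its limit.

\begin{definition}
The sequence is \emph{rich} if, for every morphism $a\colon N\to M_m$ and every $\eps>0$, there are $n>m$ and a morphism $b\colon M_n\to N$ with $d_{M_n}(ab,\varphi^n_m)<\eps$.
\end{definition}

Every finite sequence of rational piecewise linear morphisms extends to a computable rich sequence, uniformly in an enumeration of $S$ where relevant. Indeed, list all rational pairs $(a,\eps)$ as their targets $M_m$ appear. To define $M_{n+1}$, take the next pair and search for an $\eps$-amalgam of $a$ and $\varphi^n_m$.

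\begin{lemma}\label{lem:homog}
Let $(M_k)$ and $(M'_k)$ be rich sequences in the same category, with limits $X$ and $X'$. For every morphism $a\colon M'_m\to M_n$ and every $\eps>0$, there is a homeomorphism $h\colon X'\to X$ with $d_{X'}(\pi_nh,a\pi'_m)<\eps$.
\end{lemma}

\begin{proof}
This is the usual approximate back-and-forth argument; see \cite{Mio,BK}. Start with $a_0=a$, $m_0=m$ and $n_0=n$. By richness, alternately choose morphisms
\[
b_j\colon M_{n_{j+1}}\to M'_{m_j},\qquad a_{j+1}\colon M'_{m_{j+1}}\to M_{n_{j+1}}
\]
so that $a_jb_j$ and $b_ja_{j+1}$ approximate the bonding maps. Make the $k$th error so small that it stays below $2^{-k-2}\eps$ after applying any composite of bonding maps and maps chosen earlier. Only finitely many such composites can be applied. The uniform limits
\[
\pi_ih=\lim_j\varphi^{n_j}_ia_j\pi'_{m_j},\qquad \pi'_ih'=\lim_j(\varphi')^{m_j}_ib_j\pi_{n_{j+1}}
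\]
define mutually inverse maps $h$ and $h'$. Summing the errors gives the required estimate.
\end{proof}

\subsection{Computing homeomorphisms}
The next proposition allows a parameter, which we need in Section~\ref{sec:finite}. Let $Z$ be a point or the convergent sequence $\omega\cup\{\infty\}$ with its standard presentation. Let $(M_k)$ be a computable sequence of objects. Let $\varphi_{k,z}\colon M_{k+1}\to M_k$ be computable jointly in $k$, $z\in Z$ and the argument. Assume that, for each $z$, this is a rich sequence in one of our categories, which may depend on $z$. Let $X_z$ be its limit, and put
\[
X=\{(z,x):z\in Z,\ x\in X_z\}\subseteq Z\times\prod_kM_k.
\]
This space is effectively compact, because its projection to $Z\times M_0\times\dots\times M_k$ is a computable image of $Z\times M_k$, uniformly in $k$.

\begin{proposition}\label{prop:lift}
Let $Y$ be effectively compact, and let $q\colon Y\to Z$ and $u\colon Y\to M_0$ be computable. Put $Y_z=q^{-1}(z)$. Suppose that for each $z$ there is a homeomorphism $h_z\colon Y_z\to X_z$ such that $\pi_0h_z$ is homotopic to $u|Y_z$. Then $Y$ is computably homeomorphic to $X$. The statement relativises to any oracle.
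\end{proposition}

We stress that the $h_z$ need not be computable, and need not depend continuously on $z$.

\begin{proof}
For $v\colon Y\to M_n$ and $m\leq n$, write $v^{[m]}(y)=\varphi^n_{m,q(y)}(v(y))$. Call $v$ \emph{admissible} if $v^{[0]}$ and $u$ are homotopic on every $Y_z$. Call $v$ \emph{$\lambda$-fine} if all fibres of $(q,v)$ have diameter less than $\lambda$. Both properties survive small uniform perturbations.

\begin{claim}\label{cl:fibre}
If $v\colon Y\to M_n$ is admissible, then $v|Y_z$ is a uniform limit of maps $\pi_nh$, where $h\colon Y_z\to X_z$ is a homeomorphism. In particular, $v(Y_z)=M_n$.
\end{claim}

By the Stone--Weierstrass theorem and a neighbourhood retraction onto $M_n$, the map $vh_z^{-1}$ is a uniform limit of maps $a\pi_m$ with $a\colon M_m\to M_n$. For a close approximation, $\varphi^n_{0,z}a\pi_m$ is homotopic to $\pi_0=\varphi^m_{0,z}\pi_m$. Now $\pi_m$ is injective on top-dimensional \v{C}ech cohomology, with coefficients $\Z$ for $\mc S_S$ and $\Z/2$ for $\mc M_d$. Hence $\varphi^n_{0,z}a$ and $\varphi^m_{0,z}$ have the same degree. So $a$ is a morphism, and Lemma~\ref{lem:homog} proves the claim.

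\begin{claim}\label{cl:step}
If $v\colon Y\to M_n$ is admissible and $\eps,\lambda>0$, then there are $n'>n$ and a $\lambda$-fine map $w\colon Y\to M_{n'}$ with $d_Y(w^{[n]},v)<\eps$.
\end{claim}

We may assume that $\eps$ is small enough for the last inequality to make $w$ admissible. Fix $z$. By Claim~\ref{cl:fibre}, choose $h$ with $\pi_nh$ within $\eps$ of $v|Y_z$. For any $n'>n$, the map $\pi_{n'}h$ extends to a neighbourhood of $Y_z$. Thus it extends to a map $w$ on $q^{-1}(U)$, for a clopen $U\ni z$, with $w^{[n]}$ within $\eps$ of $v$. If we take $n'$ large and then $U$ small, $w$ is also $\lambda$-fine.

By compactness, we get a finite clopen partition of $Z$ with such a map over each part. Their levels $n'$ may differ. Fix a level above all of them, and apply the same argument to each of these maps at that level, this time without asking for fineness. If the error is small enough, fineness and the inequality are inherited. The resulting maps together prove the claim.

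\smallskip
Put $v_0=u$ and $n_0=0$. Choose $\eps_0>0$ so that maps into $M_0$ at distance at most $2\eps_0$ are homotopic. Given $v_k\colon Y\to M_{n_k}$, search for $n_{k+1}>n_k$, a map $v_{k+1}\colon Y\to M_{n_{k+1}}$ and a positive rational $\eps_{k+1}\leq\eps_k/2$ such that
\begin{gather*}
d_Y\big(v_{k+1}^{[m]},v_k^{[m]}\big)<\eps_k\quad\text{for all }m\leq n_k,\\
q(y)=q(y')\ \&\ d(y,y')\geq2^{-k}\ \Rightarrow\ d(v_{k+1}(y),v_{k+1}(y'))>4\eps_{k+1}.
\end{gather*}
These conditions are effectively open. The spaces $C(Y,M_n)$ have uniformly computable dense sequences, since the $M_n$ are uniformly computable neighbourhood retracts. By the choice of $\eps_0$, each $v_k$ is admissible. So the search halts by Claim~\ref{cl:step}.

Put $H_m=\lim_kv_k^{[m]}$. Then $H=(q,H_0,H_1,\dots)$ is a computable map $Y\to X$. Since $d_Y(H_{n_k},v_k)\leq2\eps_k$, the second condition shows that $H$ is injective. By Claim~\ref{cl:fibre}, $H_m(Y_z)=M_m$ for all $m$ and $z$. So $H(Y_z)$ is a dense compact subset of $\{z\}\times X_z$, and $H$ is onto.
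\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alldim}]
Let $X$ be the limit of a computable rich sequence in $\mc M_d$. It is a continuum of dimension at most $d$. Since $\check H^d(X;\Z/2)\cong\Z/2$, its dimension is exactly $d$.

Let $Y$ be a $D$-copy of $X$, and let $G\colon Y\to X$ be any homeomorphism. Choose a $D$-computable $u\colon Y\to M_0$ close enough to $\pi_0G$ to be homotopic to it. Apply Proposition~\ref{prop:lift} relative to $D$, with $Z$ a point.
\end{proof}

\section{Finite computable dimension. Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

Let $\mc F$ be a countably infinite family of subsets of $\omega$. A \emph{$D$-Friedberg numbering} of $\mc F$ is a bijection $\mu\colon\omega\to\mc F$ such that the sets $\mu(i)$ are uniformly $D$-c.e. Two numberings $\mu,\nu$ are \emph{$D$-equivalent} if $\mu^{-1}\nu$ is $D$-computable. We omit $D$ when it is computable. We use three known results.
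\begin{itemize}
\item[(G1)] (Goncharov \cite{Gon80}.) For each $n\geq1$, some family has exactly $n$ Friedberg numberings up to equivalence.
\item[(G2)] (Goncharov \cite{Gon82}.) If a family has two Friedberg numberings that are $\mathbf 0'$-equivalent but not equivalent, then it has infinitely many inequivalent Friedberg numberings.
\item[(G3)] (Selivanov \cite{Sel}, Goncharov \cite{Gon77}.) Some family has a unique Friedberg numbering $\mu$ up to equivalence, but has, for some $D$, a $D$-Friedberg numbering that is not $D$-equivalent to $\mu$.
\end{itemize}
These are often stated for the graph that has, for each $A\in\mc F$, a bouquet of cycles whose lengths code $A$. Copies of that graph correspond to Friedberg numberings, and isomorphisms correspond to equivalences, relative to any oracle; see \cite{GHK}. In those terms, (G2) is Goncharov's theorem on $\Delta^0_2$-isomorphic copies. Statement (G3) says that the graph of Selivanov's family is computably categorical but not relatively so.

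\subsection{The space of a family}
Let $p_0=2,p_1,\dots$ be the primes. For $A\subseteq\omega$, put $S(A)=\{2\}\cup\{p_{j+1}:j\in A\}$. Fix a computable rich sequence $(\varphi_{k,\infty})_k$ in $\mc S_\emptyset$.

Let $\mu$ be a $D$-Friedberg numbering of $\mc F$. Uniformly in $i$, build a $D$-computable rich sequence $(\varphi_{k,i})_k$ in $\mc S_{S(\mu(i))}$ with $\varphi_{k,i}=\varphi_{k,\infty}$ for $k<i$. These data are jointly $D$-computable over $Z=\omega\cup\{\infty\}$. Let $X^\mu$ be the resulting $D$-effectively compact space. It is one-dimensional, and its components are the fibres $X^\mu_z$. All of them except $X^\mu_\infty$ are open.

The limit of a rich sequence in $\mc S_S$ has first \v{C}ech cohomology group $\Z[1/p:p\in S]$, with the class of $\pi_0$ corresponding to $1$. Indeed, the bonding degrees involve only primes in $S$. Richness, applied to $x\mapsto px$, shows that each $p\in S$ divides infinitely many of them. In particular, the limit determines $S$.

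\begin{lemma}\label{lem:code}
Let $\mu,\nu$ be $D$-Friedberg numberings of $\mc F$. Then $X^\mu$ and $X^\nu$ are homeomorphic. They are $D$-computably homeomorphic if and only if $\mu$ and $\nu$ are $D$-equivalent.
\end{lemma}

\begin{proof}
By the cohomology calculation, a homeomorphism must send $X^\nu_i$ onto $X^\mu_j$, where $\mu(j)=\nu(i)$. We can find $j$ by evaluating it at one point. So a $D$-computable homeomorphism gives a $D$-equivalence.

Conversely, suppose that $\mu^{-1}\nu$ is $D$-computable. Define $q\colon X^\nu\to Z$ by sending $X^\nu_i$ to $\mu^{-1}\nu(i)$ and $X^\nu_\infty$ to $\infty$, and put $u=\pi_0$. Lemma~\ref{lem:homog}, with $a$ the identity at level $0$, supplies the maps $h_z$ of Proposition~\ref{prop:lift}. So the spaces are $D$-computably homeomorphic. The first assertion follows by enlarging $D$.
\end{proof}

\subsection{There are no other copies}
In an arbitrary copy of $X^\mu$, a clopen set that looks connected may later split. We show that unpredictable splitting would produce infinitely many Friedberg numberings.

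\begin{lemma}\label{lem:all}
Suppose that $\mc F$ has a Friedberg numbering $\mu$, and has only finitely many up to equivalence. Then every copy $Y$ of $X^\mu$ is computably homeomorphic to $X^\nu$ for some Friedberg numbering $\nu$ of $\mc F$.
\end{lemma}

\begin{proof}
Fix a homeomorphism $G\colon Y\to X^\mu$ and a computable $u\colon Y\to\T$ homotopic to $\pi_0G$. By searching for finite covers that split into two formally disjoint parts, we can list the clopen subsets of $Y$. They form a computable Boolean algebra, and the nonempty ones are uniformly effectively compact.

For a nonempty clopen $W$, let $L(W)$ be the set of primes that divide the class of $u|W$ in $\check H^1(W;\Z)$. These sets are uniformly c.e., because $p\in L(W)$ if and only if $d_W(pv,u)<1/2$ for some map $v\colon W\to\T$. If $W$ contains the limit component, then $L(W)=\emptyset$. Otherwise $W$ is a finite union of open components, and $L(W)$ is the intersection of the corresponding sets $S(\mu(i))$. Thus the finite unions of open components are recognised by the c.e.\ condition $2\in L(W)$.

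We can therefore build a computable sequence of finite families of disjoint nonempty sets of this kind, called \emph{pieces}. At step $s$, we either add one new piece or split one piece into two. We arrange that every finite union of open components eventually is a union of pieces. Each piece can be subdivided only finitely often, and the permanent pieces are exactly the open components.

Place numbered tokens on the pieces, one on each. A piece added at step $s$ gets token $s$. When a piece splits at step $s$, its token moves to one half, and the other half gets token $s$. A \emph{rule} is a computable way of choosing the half. Under any rule, every token settles on an open component, and every open component ends up with one token. So a rule defines a Friedberg numbering of $\mc F$:
\[
\nu(k)=\{j:\ p_{j+1}\in L(W)\text{ for some piece }W\text{ that ever carries token }k\}.
\]
The final positions of tokens are computable from $\mathbf 0'$. By (G2), any two rules define equivalent numberings.

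Fix a first rule, with numbering $\nu$. Let $(\psi_e)$ list the partial computable functions, with the convention that $\psi_{e,s}(k)\downarrow$ implies $e,k,\psi_e(k)<s$. Define a second rule as follows. Suppose that the piece carrying its token $k$ splits at step $s$. Find the least $e$ not yet \emph{served} such that $\psi_{e,s}(k)\downarrow$. Move token $k$ to a half that, after this step, does not carry token $\psi_e(k)$ of the first rule. Declare $e$ served. If there is no such $e$, take the first half.

Let $\nu'$ be the numbering given by the second rule. Then $\nu'=\nu\psi_e$ for some total $\psi_e$. This $e$ is never served, since serving it puts the two tokens in disjoint pieces forever. Choose $s_0$ so that no smaller index is served from step $s_0$ on. If $s\geq s_0$ and $\psi_{e,s}(k)\downarrow$, then the piece carrying token $k$ of the second rule after step $s$ never splits. We can thus compute, from $k$, the open component $Y_k$ on which that token settles.

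Define $q=k$ on $Y_k$, and $q=\infty$ on the limit component. This is a computable map $Y\to Z$. The homeomorphism $G$ takes $Y_k$ to the fibre $X^\mu_i$ with $\mu(i)=\nu'(k)$. Composing with a map from Lemma~\ref{lem:homog}, we get a homeomorphism $h_k\colon Y_k\to X^{\nu'}_k$ with $\pi_0h_k$ homotopic to $u|Y_k$. On the limit component we use $G$ itself. By Proposition~\ref{prop:lift}, $Y$ is computably homeomorphic to $X^{\nu'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemmas~\ref{lem:code} and~\ref{lem:all}, if $\mc F$ has exactly $n$ Friedberg numberings up to equivalence, then $X^\mu$ has computable dimension $n$. So (a) follows from (G1). For the family in (G3), $X^\mu$ is effectively categorical. If $\nu$ is the $D$-Friedberg numbering given there, then $X^\nu$ is a $D$-copy of $X^\mu$ that is not $D$-computably homeomorphic to it. This proves (b).
\end{proof}

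\section{Presentations without effective compactness. Proof of Theorem~\ref{thm:ng}}

In this section, $X$ is an infinite computable Polish space with special points $(x_i)$. Products carry the maximum metric.

We use the standard effective list of partial computable maps between two computable Polish spaces. Such a map is given by a c.e.\ set of pairs $(U,V)$ of basic balls. It is defined at $x$ if the balls $V$ paired with neighbourhoods of $x$ pairwise formally intersect and include arbitrarily small balls. Its value is then their limit. These maps are continuous on their domains, and the domains are uniformly $\Pi^0_2$. Every computable map defined on the closure of a computable sequence extends to a map on the list.

If $g$ is continuous on $X$ and the values $g(x_i)$ are uniformly computable, then the graph of $g$ is a computable Polish presentation of $X$. The map $g$ itself need not be computable.

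\begin{lemma}\label{lem:nopath}
$X$ has a computable Polish presentation in which every computable path is constant.
\end{lemma}

\begin{proof}
We take the graph of a map $g=(g_e)\colon X\to Q$. Let $(\alpha,\beta)$ be the $e$th partial computable map $[0,1]\to X\times Q$. Wait until its enumeration certifies two facts: the $e$th coordinate of $\beta$ is below $\frac12$ throughout $[0,1]$, and two values of $\alpha$ are more than some rational $\rho>0$ apart. If this never happens, put $g_e=0$. If it first happens at stage $s$, put
\[
g_e(x)=\min\Big(1,\ \frac{2(s+1)}{\rho}\,d\big(x,\{x_0,\dots,x_s\}\big)\Big).
\]
To compute $g_e(x_i)$, it is enough to wait $i$ stages.

Suppose that $(\alpha,\beta)$ is a path in the graph. If the wait never ends, then $g_e=0$. So $\alpha$ is constant, and hence so is $\beta$. If it ends at stage $s$, then the connected set $\alpha[0,1]$ is covered by $s+1$ balls of radius $\rho/(4(s+1))$. Its diameter is then at most $\rho/2$, a contradiction.
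\end{proof}

\subsection{The isolated points are not dense}
Replace $X$ by the presentation from Lemma~\ref{lem:nopath}. In a ball without isolated points, effectively choose disjoint balls $B(a_e,\rho_e)$ whose centres are uniformly computable but not special. This is possible by the effective Baire category theorem.

Let $(\Psi_e,\Theta_e)$ list all pairs of partial computable maps $X\times\R\to X$ and $X\to\R$. The sets
\[
E_e=\{t\in[0,2^{-e}]:\ \Theta_e\Psi_e(a_e,t)\downarrow=t\}
\]
are uniformly $\Pi^0_2$. None is the whole interval, since otherwise $t\mapsto\Psi_e(a_e,t)$ would be an injective computable path in $X$. Write $E_e$ as an intersection of effectively open sets. Using $\mathbf 0'$, find one that does not cover the interval, and compute the least point $t_e$ that it omits. By the limit lemma, $t_e=\lim_st_{e,s}$ for a computable array of rationals $t_{e,s}\in[0,2^{-e}]$.

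Let $\chi_e\colon[0,\infty)\to[0,2^{-e}]$ vanish on $[\rho_e,\infty)$, take the value $t_{e,s}$ at $2^{-s-1}\rho_e$, be linear in between, and take the value $t_e$ at $0$. The function $g(x)=\sum_e\chi_e(d(x,a_e))$ is continuous, and $g(a_e)=t_e$. Since $d(x_i,a_e)>0$ for all $i$ and $e$, the values $g(x_i)$ are uniformly computable.

Suppose that the graph of $g$ were computably homeomorphic to $X$. For some $e$, the map $\Psi_e$ would extend the homeomorphism, and $\Theta_e$ would be the second coordinate of its inverse. Then $t_e\in E_e$, contrary to its choice.

\subsection{The isolated points are dense}
Choose a computable sequence $(a_e)$ of distinct special points. If $X$ is not compact, it is not totally bounded, and we choose the $a_e$ with mutual distances above a fixed positive rational. Put $I_e=\{a_e\}\times[2^{-2e-1},2^{-2e}]$. We enumerate sets $D_e$ of rational points of $I_e$, and let $Y$ be the closure of $(X\times\{0\})\cup\bigcup_eD_e$ in $X\times\R$. The special points of $Y$ are the $(x_i,0)$ and the members of the $D_e$.

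Let $(\Phi_e,\Psi_e)$ list all pairs of partial computable maps $X\to X\times\R$ and $X\times\R\to X$. Call $e$ \emph{plausible} if
\begin{itemize}
\item $\Phi_e(x)\in Y$ and $\Psi_e\Phi_e(x)=x$ for every special point $x$ of $X$, and
\item $\Phi_e\Psi_e(y)=y$ for every special point $y$ of $Y$.
\end{itemize}
This is $\Pi^0_2$ in $e$ and an index for $Y$. By the recursion theorem, we can arrange that $D_e$ consists of all rational points of $I_e$ if $e$ is plausible, and is finite otherwise.

Suppose that $e$ is plausible. Then $I_e$ is an open subset of $Y$. Take a special point $y\in I_e$. The map $\Phi_e$ is continuous at $\Psi_e(y)$, and the isolated points of $X$ are dense and special. So $\Phi_e(x)\in I_e$ for some isolated $x$. By continuity at $\Phi_e(x)$, the map $\Psi_e$ sends all nearby special points of $I_e$ to $x$. But $\Psi_e$ is injective on the special points. Hence no $e$ is plausible. Thus all $D_e$ are finite, and $Y$ is not computably homeomorphic to $X$.

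It remains to see that $Y$ is homeomorphic to $X$. If $X$ is not compact, then $Y$ is the topological sum of $X$ and a countable discrete space. Choosing an isolated point close to each $a_e$ gives an infinite discrete clopen subset of $X$, which absorbs this summand.

If $X$ is compact, then so is $Y$. Identify $X$ with $X\times\{0\}$. Both spaces have dense isolated points, and they have the same set $X'$ of non-isolated points. Match their isolated points by the standard back-and-forth argument. At step $n$, match the next unmatched isolated point $p$ of one space with an unmatched isolated point of the other at distance less than $d(p,X')+2^{-n}$. These distances tend to $0$ by compactness. So the matching, together with the identity on $X'$, is a homeomorphism.\qed

\end{document}
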